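\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Orbit depth and length for symmetric centers]{Orbit depth and length of Melnikov functions\\ for symmetric centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
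We consider deformations $dF+\epsilon\omega=0$ of a polynomial Hamiltonian system with a nondegenerate center. Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera showed that the center of $(x^2-1)(y^2-1)$ has infinite orbit depth and admits a first nonzero Melnikov function of length three.

We prove that every center invariant under a rotation of composite order has infinite orbit depth, unless its complex level curves are cylinders. For every $n\ge2$ we give a center and an explicit real polynomial form $\omega$ whose first nonzero Melnikov function has length exactly $n$. For $n\ge5$, length $n$ already occurs for a Hamiltonian of degree $n$. We also find quartic centers of orbit depth exactly three, which disproves the conjecture that the depth is always $1$, $2$ or infinite.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

When a Hamiltonian system in the plane is perturbed, the fate of a family of its ovals is decided by the first nonzero term $M_\mu$ of the displacement map. The infinitesimal Hilbert 16th problem concerns the zeros of this term, and the infinitesimal center problem asks when there is no such term. By Fran\c coise and Gavrilov \cite{F,G}, $M_\mu$ is an iterated integral of length at most $\mu$, and this length is the basic measure of its complexity.

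Extending a criterion of Gavrilov and Iliev \cite{GI}, Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera \cite{MNOP1} bounded the length by an invariant of the unperturbed system, the orbit depth. In \cite{MNOP2} they proved that the depth is infinite for the square $F=(x^2-1)(y^2-1)$, and constructed a deformation of it with length three. The study was continued in \cite{MNOP3,MNOP4}. To our knowledge, no Melnikov function of length greater than three has been exhibited as the first nonzero one along a family of ovals.

Here we show that infinite depth is a general consequence of symmetry, that every length occurs at a real center, and that a finite depth can exceed two.

\medskip
We now fix the setting. By a \emph{center} we mean a polynomial $F\in\R[x,y]$ with a nondegenerate extremum at the origin and connected generic fibers $\Gamma_t=F^{-1}(t)\subset\C^2$. Connectedness costs nothing, as any polynomial is a polynomial in one with connected generic fibers. Let $\gamma(t)\subset\Gamma_t$ be the counterclockwise ovals near the origin, based on a fixed ray issuing from it. For a polynomial one-form $\omega$, the return map of
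\begin{equation}\label{def}
dF+\epsilon\omega=0
\end{equation}
on this ray, in the coordinate $t=F$, is $t+\sum_k\epsilon^kM_k(t)$. We denote by $M_\mu$ the first coefficient which is not identically zero.

Let $\Sigma\subset\C$ be a finite set containing the atypical values of $F$, and let $U=\C^2\setminus F^{-1}(\Sigma)$. Take a small oval $\gamma=\gamma(t_0)$ with base point $p_0$, and put $\Gamma=\Gamma_{t_0}$. The free group $\pi_1=\pi_1(\Gamma,p_0)$ is the kernel of $\pi_1(U,p_0)\to\pi_1(\C\setminus\Sigma,t_0)$, and the monodromy acts on it by conjugation. The \emph{orbit} of $\gamma$ consists of the loops $g\gamma g^{-1}$, $g\in\pi_1(U,p_0)$. It does not change when $\Sigma$ is enlarged, and we enlarge $\Sigma$ freely. Let $\OO$ be the group generated by the orbit, and $\OO_1\subset H_1(\Gamma,\Q)$ its span in homology. Put $K=[\OO,\pi_1]$, $L_1=\pi_1$ and $L_{j+1}=[L_j,\pi_1]$.

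\begin{definition}[\cite{MNOP1,MNOP2}]
The \emph{orbit depth} is $\sup\{j\ge1\mid\OO\cap L_j\not\subset K\}$.
\end{definition}

\begin{definition}
The \emph{length} of $M_\mu$ is the least $\ell$ for which
\begin{equation}\label{eq:length}
M_\mu(t)=\sum_j r_j(t)\int_{\gamma(t)}\theta_{j,1}\cdots\theta_{j,k_j},\qquad k_j\le\ell,
\end{equation}
with finitely many algebraic functions $r_j$ and polynomial one-forms $\theta_{j,i}$.
\end{definition}

This allows, in particular, the base point independent integrals with rational coefficients used in \cite{MNOP1}. All rotations and reflections below fix the origin.

\begin{theorem}\label{thm:depth}
Let $F$ be a center satisfying one of the following conditions.
\begin{enumerate}
\item[(i)] $F$ is invariant under a rotation $\tau\ne1$ of finite order, and $\OO_1$ is not the whole invariant subspace $H_1(\Gamma,\Q)^\tau$.
\item[(ii)] $F=H(f(x),g(y))$ for real polynomials $H,f,g$ with $f'(0)=g'(0)=0$, and the generic fiber of $H$ is not simply connected.
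\end{enumerate}
Then the orbit depth is infinite. Moreover, each $\OO\cap L_j$ contains an element of infinite order in $\OO/K$.
\end{theorem}

\begin{corollary}\label{cor:depth}
\begin{enumerate}
\item[(a)] A center invariant under a rotation of composite order has infinite orbit depth if and only if $\pi_1$ is not cyclic.
\item[(b)] Let a center have the form $F=F_1F_2+c$, where $F_1,F_2$ are nonconstant polynomials invariant under a rotation $\tau\ne1$ of finite order, and $F_1(0)\neq0$. Then its orbit depth is infinite.
\end{enumerate}
\end{corollary}

Nothing is assumed about the other critical points of $F$, or about its behavior at infinity. The square of \cite{MNOP2} is a special case of (ii), of (a) and of (b). Next we turn to the length.

\begin{theorem}\label{thm:length}
Let $F$ be a center of degree at least $5$ with square-free leading form, invariant under a rotation of order $n\ge3$. Then there is a polynomial form $\omega$ for which $\mu=n$ and $M_\mu$ has length exactly $n$. If $F$ is also invariant under a reflection, $\omega$ can be chosen real.

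In particular, for every $n\ge5$ the center of $x^2+y^2+\re(x+iy)^n$ has a real deformation \eqref{def} of length $n$.
\end{theorem}

For regular polygons the deformation can be written down.

\begin{theorem}\label{thm:polygon}
Let $n\ge2$ and $l_k=1-x\cos\frac{\pi k}{n}-y\sin\frac{\pi k}{n}$. Put $e_k=1$ for even $k$ and $e_k=2$ for odd $k$, and
\[
F=\prod_{k=0}^{2n-1}l_k,\qquad
\omega=\sum_{k=0}^{2n-1}\cos\frac{(2k+1)\pi}{2n}\;F^{e_k}\,\frac{dl_k}{l_k}.
\]
Then $F$ has infinite orbit depth, $\mu=n$, and $M_\mu$ has length exactly $n$.
\end{theorem}

In both theorems $M_\mu$ does not vanish on $\OO\cap L_n$, so $n$ is also its orbit length in the sense of \cite{MNOP4}. Our last result shows what can happen for a rotation of prime order.

\begin{theorem}\label{thm:three}
For all but finitely many $\alpha\in\R$, the center
\begin{equation}\label{eq:quartic}
F=\alpha(x^2+y^2)+x^3-3xy^2+(x^2+y^2)^2
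\end{equation}
has orbit depth exactly $3$, and $\OO/K\cong\Z^8$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] Theorem~\ref{thm:three} disproves \cite[Conjecture 1.1(i)]{MNOP3}, according to which the depth is $1$, $2$ or infinite.
\item[(ii)] Another conjecture in \cite[Section 1]{MNOP3} ties infinite depth to pairs of parallel curves $\{f=c_1\}$, $\{f=c_2\}$. The quartic $x^2+y^2+\re(x+iy)^4$ has infinite depth by Corollary~\ref{cor:depth}. Its leading form is square-free, so none of its fibers contains such a pair.
\item[(iii)] For a rotation of prime order $p\ge5$, the centers in Theorem~\ref{thm:length} have depth at least $p$. We do not know whether their depth can be finite. Note also that in our examples of length $n$ the Hamiltonian depends on $n$.
\end{enumerate}
\end{remark}

The proof in \cite{MNOP2} rests on an explicit computation of the monodromy. We replace it by Proposition~\ref{prop:hodge}: the logarithms of the loops in the orbit span a mixed Hodge structure. As a result, one nonzero integral along $\gamma$ itself is enough to produce a deep element of $\OO$.

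\section{The orbit of a vanishing cycle and the Hodge filtration}

In this section $F$ is a center and $\pi_1$ is not cyclic.

\subsection{Logarithms of loops}
Let $I$ be the augmentation ideal of $\Q\pi_1$, and put $A_N=\Q\pi_1/I^{N+1}$. This is a truncated free associative algebra, with $I^j/I^{j+1}=H_1(\Gamma,\Q)^{\otimes j}$. By Magnus' theorem, for $m\le N+1$ a loop $w$ lies in $L_m$ if and only if $\log w\in I^m$.

Let $V\subset A_N$ be the $\Q$-span of the logarithms of the loops in the orbit. It is stable under conjugation by $\pi_1$, hence under $\ad\log w$ for $w\in\pi_1$. So $V$ is a Lie algebra, and it contains $\log\OO$. By Malcev's theory \cite[Chapter II]{R}, $\exp V$ is the rational completion of the image of $\OO$; each of its elements has a positive power in that image. Therefore
\begin{equation}\label{eq:malcev}
V\cap I^m\ \text{ is spanned by }\ \log(\OO\cap L_m).
\end{equation}

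\subsection{Results from Hodge theory}
A rational mixed Hodge structure (MHS) $H$ has Deligne's splitting $H_\C=\bigoplus H^{p,q}$, and its Hodge filtration is $\FF^p=\bigoplus_{p'\ge p}H^{p',q}$. The splitting is functorial, respects tensor products, and is continuous in a variation. We call $\bigoplus_qH^{-m,q}$ the part of \emph{Hodge degree} $m$. The complexification of a sub-MHS contains the components of all its vectors. A functional in $\FF^mH^*$ vanishes in Hodge degrees less than $m$.

By a \emph{variation} we mean an admissible graded-polarizable variation of rational MHS on a smooth connected algebraic variety. Variations form an abelian category with tensor products and duals. We use the following known facts.

\begin{enumerate}
\item[(H1)] \cite{H1} The algebra $A_N$ has a MHS compatible with the product and with the usual MHS on $I/I^2=H_1(\Gamma,\Q)$. Its complex dual consists of the homotopy invariant combinations of iterated integrals, of length at most $N$, of $C^\infty$ forms with logarithmic poles at the punctures. Such a combination lies in $\FF^m$ if each term has at least $m$ entries of type $(1,0)$.
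\item[(H2)] \cite{H2} In a topologically locally trivial algebraic family of smooth pointed curves, the $A_N$ form a variation.
\item[(H3)] The monodromy invariants of a variation form a constant subvariation \cite{SZ}. The local system of a pure polarizable variation is semisimple \cite{D,S}.
\item[(H4)] \cite{SZ,K} Along a punctured disc, after a ramified base change making the monodromy unipotent, the fiber of a variation $\mathbb V$ carries a limit MHS $\psi\mathbb V$. The functor $\psi$ is exact, respects tensor products and duals, and is the identity on constant variations. If the disc is the diagonal of $(\Delta^*)^2$, where the local monodromies are unipotent with logarithms $N_1,N_2$, then both $N_1$ and $N_2$ are endomorphisms of $\psi\mathbb V$ of type $(-1,-1)$.
\end{enumerate}

A \emph{logarithmic form} will be a holomorphic one-form on $\Gamma$ with at most simple poles at the punctures. These forms make up $\FF^1H^1(\Gamma)$. The Hodge degrees in $H_1(\Gamma)$ are $0$ and $1$, so by (H1)
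\begin{equation}\label{eq:degree}
\text{the part of $A_N\otimes\C$ of Hodge degree $m$ lies in $I^m\otimes\C$.}
\end{equation}

\subsection{The orbit spans a Hodge structure}
The first lemma is a relative of the normality theorem for monodromy groups of Deligne and Andr\'e \cite{A}.

\begin{lemma}\label{lem:generated}
If a rational vector $v$ spans a sub-MHS of $\psi\mathbb V$, then the local subsystem generated by $v$ is a subvariation of $\mathbb V$.
\end{lemma}

\begin{proof}
Put $\mathbb D=\mathbb V^*$, and let $E\subset\psi\mathbb D$ be the sub-MHS annihilating $v$. The annihilator $\mathbb S$ of the subsystem generated by $v$ is the largest local subsystem of $\mathbb D$ with fiber in $E$. Divide $\mathbb D$, $\mathbb S$ and $E$ by the largest subvariation contained in $\mathbb S$. We must show that now $\mathbb S=0$.

Otherwise $\mathbb S$ contains an irreducible local system. By (H3), it is a quotient of $\mathbb P=\operatorname{Gr}^W\mathbb D$. So the space $T$ of maps of local systems $\mathbb P\to\mathbb S$ is nonzero. By (H3) and (H4), the maps of local systems $\mathbb P\to\mathbb D$ form a constant subvariation of $\mathbb P^*\otimes\mathbb D$, and hence a sub-MHS of $\Hom(\psi\mathbb P,\psi\mathbb D)$. Its intersection with the sub-MHS $\Hom(\psi\mathbb P,E)$ is $T$. Thus $T$ is a constant subvariation. The image of $T\otimes\mathbb P\to\mathbb D$ is then a nonzero subvariation inside $\mathbb S$, a contradiction.
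\end{proof}

Apply (H2) to the pointed curves $(\Gamma_{F(q)},q)$, $q\in U$. We obtain variations $\mathbb A_N$ on $U$, whose monodromy is conjugation. From now on, $\psi$ is the limit at the origin along the line carrying the base points of the ovals.

\begin{lemma}\label{lem:type}
The vector $\log\gamma\in\psi\mathbb A_N$ is of type $(-1,-1)$.
\end{lemma}

\begin{proof}
Choose holomorphic coordinates at the origin in which $F-F(0)=uv$ and our line is $u=v$. There $U$ is given by $uv\ne0$. Substitute $u=u_1^e$, $v=v_1^e$, so that both local monodromies of $\mathbb A_{N+1}$ become unipotent. The loop $(e^{i\vartheta}u_1,e^{-i\vartheta}v_1)$ stays in one fiber, where it is $\gamma^{\pm e}$. Hence $N_1-N_2=\pm e\ad\log\gamma$, and $\ad\log\gamma$ is of type $(-1,-1)$ by (H4).

As $\pi_1$ has rank at least two, the center of $A_{N+1}$ is $\Q+I^{N+1}$. So $\ad\colon I/I^{N+1}\to\operatorname{End}(A_{N+1})$ is an injective morphism of variations, and the claim follows.
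\end{proof}

\begin{proposition}\label{prop:hodge}
The subspace $V$ is a sub-MHS of $A_N$. In particular, $\OO_1$ is a sub-MHS of $H_1(\Gamma,\Q)$. If $J\in\FF^mA_N^*$ and $J(\log\gamma)\ne0$, then $J(\log w)\ne0$ for some $w\in\OO\cap L_m$.
\end{proposition}

\begin{proof}
The first claim follows from the two lemmas, and the second is the case $N=1$. Let $v$ be the sum of the components of $\log\gamma$ of Hodge degree at least $m$. Then $J(v)=J(\log\gamma)\ne0$, and $v\in(V\cap I^m)\otimes\C$ by \eqref{eq:degree}. Now apply \eqref{eq:malcev}.
\end{proof}

We shall use this together with the following observation, which comes from expanding $w^k=\exp(k\log w)$ in powers of $k$:
\begin{equation}\label{eq:additive}
\text{if $J(w^k)=kJ(w)$ for all $k\ge1$, then $J(\log w)=J(w)$.}
\end{equation}

\section{Centers with infinite orbit depth}

\subsection{A criterion}
As in \cite{MNOP2}, we detect elements of $\OO/K$ in the corner entry of a triangular representation. Here the representation is the monodromy of a connection depending on a parameter.

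\begin{proposition}\label{prop:criterion}
Let $a\ne0$ be a logarithmic form on $\Gamma$ which is real on $\gamma$. Suppose that for every loop $\gamma'$ in the orbit and every $\lambda\in\C$
\begin{equation}\label{eq:moments}
\int_{\gamma'}a=0,\qquad\int_{\gamma'}e^{\lambda\phi}dx=\int_{\gamma'}e^{\lambda\phi}dy=0,
\end{equation}
where $\phi$ is a primitive of $a$ along $\gamma'$. Then each $\OO\cap L_j$ contains an element of infinite order in $\OO/K$.
\end{proposition}

\begin{proof}
The nonzero class of $a$ vanishes on $\gamma$ and the class of $x\,dy$ does not, so $\pi_1$ is not cyclic. Put
\[
\Theta=\begin{pmatrix}0&dx&0\\0&\lambda a&dy\\0&0&0\end{pmatrix},\qquad
T(w)=1+\int_w\Theta+\int_w\Theta\Theta+\cdots .
\]
Then $T$ is a homomorphism from $\pi_1$ to the group of upper triangular matrices with diagonal $(1,*,1)$. Its corner entry $E_w(\lambda)$ is an entire function of $\lambda$. By \eqref{eq:moments}, $T(w)=1+E_we_{13}$ for $w$ in the orbit, and these matrices are central in that group. So $w\mapsto E_w$ is additive on $\OO$ and vanishes on $K$.

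\emph{Step 1: $E_\gamma$ is not rational.} Parametrizing the oval, we have
\[
E_\gamma(\lambda)=\iint_{s<s'}e^{\lambda(\phi(s')-\phi(s))}\,dx(s)\,dy(s').
\]
Thus $E_\gamma(0)=\int_\gamma x\,dy\ne0$. The phase $\phi(s')-\phi(s)$ is real, analytic and nonconstant, so it pushes the measure $dx(s)\,dy(s')$ forward to an absolutely continuous measure. By the Riemann--Lebesgue lemma, $E_\gamma$ tends to $0$ along the imaginary axis. Hence $E_\gamma$ is not a polynomial. Being entire, it is not rational.

\emph{Step 2: removing the higher order poles.} Let $g=1+g_1e_{12}+g_2e_{23}+g_3e_{13}$ be a smooth matrix function on $\Gamma$, equal to $1$ near $p_0$. The connection $\Theta'=g^{-1}\Theta g+g^{-1}dg$ has the same monodromy $T$ and the same diagonal as $\Theta$. Its other entries are
\begin{gather*}
\Theta'_{12}=dx+dg_1-\lambda g_1a,\qquad
\Theta'_{23}=dy+dg_2+\lambda g_2a,\\
\Theta'_{13}=dg_3+g_2\,dx-g_1\Theta'_{23}.
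\end{gather*}
Let $s$ be a coordinate at a puncture, and let $r$ be the residue of $a$ there. For $k\ge1$, the form $(d\pm\lambda a)s^{-k}$ has leading term $(-k\pm\lambda r)s^{-k-1}ds$, and $-k\pm\lambda r$ is invertible in $\C(\lambda)$. So we can choose first $g_1,g_2$ and then $g_3$ in $\C(\lambda)[1/s]$ so that the three entries have at most simple poles. Do this at each puncture, and extend the $g_i$ to $\Gamma$ by cutoff functions.

Clearing denominators, we find a polynomial $Q(\lambda)\ne0$ such that $\xi=Q\Theta'_{12}$, $\eta=Q\Theta'_{23}$ and $\beta=Q^2\Theta'_{13}$ are polynomials in $\lambda$, say of degree at most $c$. Their coefficients are $C^\infty$ forms with logarithmic poles. For every $w\in\pi_1$,
\[
Q(\lambda)^2E_w(\lambda)=\int_w\beta+\sum_{k\ge0}\lambda^k\int_w\xi\underbrace{a\cdots a}_{k}\eta .
\]

\emph{Step 3.} For $m>2c$, let $J_m(w)$ be the coefficient of $\lambda^m$ in this series. It is homotopy invariant, and each of its terms has at least $m-2c$ entries equal to $a$. By (H1), $J_m\in\FF^{m-2c}A_{m+2}^*$. Moreover, $J_m$ defines a homomorphism $\OO/K\to\C$, so $J_m(\log w)=J_m(w)$ for $w\in\OO$ by \eqref{eq:additive}.

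By Step 1, $J_m(\gamma)\ne0$ for infinitely many $m$. For each of them, Proposition~\ref{prop:hodge} gives $w\in\OO\cap L_{m-2c}$ with $J_m(w)\ne0$. This $w$ has infinite order in $\OO/K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:depth}}
(i) We may assume that $\tau$ is the rotation by $2\pi/n$. We first show that every loop in the orbit is homotopic in $\Gamma$ to a loop
\begin{equation}\label{eq:equivariant}
\rho\cdot\tau(\rho)\cdots\tau^{n-1}(\rho),
\end{equation}
where $\rho$ is a path in $\Gamma$ from $p_0$ to $\tau(p_0)$. The group $\langle\tau\rangle$ acts freely on $U$, so $\pi_1(U)$ is normal in $\pi_1(U/\tau)$. In the latter group $\gamma=c^n$, where $c$ is the image of an arc of $\gamma$. For $g\in\pi_1(U)$, the element $w=gcg^{-1}c^{-1}$ lies in $\pi_1(U)$ and projects trivially to $\pi_1(\C\setminus\Sigma)$. So $w\in\pi_1$, and $g\gamma g^{-1}=(wc)^n$ has the form \eqref{eq:equivariant}. In particular, $\OO_1\subset H_1(\Gamma,\Q)^\tau$.

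By hypothesis, the $\tau$-invariant classes in $H^1(\Gamma,\Q)$ which vanish on $\OO_1$ form a nonzero space. It is a sub-MHS by Proposition~\ref{prop:hodge}. Its types are among $(1,0)$, $(0,1)$, $(1,1)$, so by Hodge symmetry its $\FF^1$ is nonzero. Thus there are nonzero $\tau$-invariant logarithmic forms with zero integral along the whole orbit. Complex conjugation of $\C^2$ commutes with $\tau$, fixes $\gamma$ and preserves the orbit, so it induces an antilinear involution on the space of these forms. Let $a\ne0$ be a fixed vector. It is real on $\gamma$.

For an orbit loop $\gamma'$ of the form \eqref{eq:equivariant}, we have $n\int_\rho a=\int_{\gamma'}a=0$. So $\phi$ takes the same values on each of the $n$ pieces, and
\[
\int_{\gamma'}e^{\lambda\phi}dx=\int_\rho e^{\lambda\phi}\sum_{j=0}^{n-1}(\tau^j)^*dx=0 .
\]
The same holds for $dy$, and Proposition~\ref{prop:criterion} applies.

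(ii) The curve $\{H=t_0\}$ has nonzero $H^1$, so it carries a nonzero real logarithmic form. Let $a$ be its pullback to $\Gamma$. Put $F_1(x,v)=H(f(x),v)$, and let $\Sigma$ contain the atypical values of $F_1$. Both $a$ and $dx$ are pulled back from $\Gamma_1=\{F_1=t_0\}$ by $(x,y)\mapsto(x,g(y))$.

Since $F_{yy}(0)\ne0$ and $g'(0)=0$, we have $\partial_vF_1(0,g(0))\ne0$. So the image of $\gamma$ lies in a disc in $\Gamma_1$. The images of all orbit loops are then trivial in $\pi_1(\C^2\setminus F_1^{-1}(\Sigma))$, hence in its subgroup $\pi_1(\Gamma_1)$. Cauchy's theorem on the universal cover of $\Gamma_1$ gives \eqref{eq:moments} for $a$ and $dx$. Exchanging the variables gives it for $dy$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:depth}]
(a) If $\pi_1$ is cyclic, the depth is $1$. Otherwise $\chi(\Gamma)<0$. Let $\sigma$ be the given rotation, of order $n$, and let $\tau$ be a power of $\sigma$ of order $n'$, with $1<n'<n$. Both act freely on $\Gamma$, so
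\[
\dim\OO_1\le\dim H_1(\Gamma,\Q)^\sigma=1-\frac{\chi(\Gamma)}{n}<1-\frac{\chi(\Gamma)}{n'}=\dim H_1(\Gamma,\Q)^\tau .
\]

(b) Let $c\in\Sigma$. The closed form $dF_1/F_1$ on $U$ has zero integral along $\gamma$, hence along the orbit. As $\deg F_1<\deg F$, the function $F_1$ is a nonconstant unit on $\Gamma$. So $dF_1/F_1$ gives a nonzero $\tau$-invariant class vanishing on $\OO_1$.

In both cases Theorem~\ref{thm:depth}(i) applies.
\end{proof}

\section{First nonzero Melnikov function of length $n$}

Let $F$ be a center with noncyclic $\pi_1$, invariant under the rotation $\sigma$ by $2\pi/n$, $n\ge2$. Put $\zeta=e^{2\pi i/n}$, $z=x+iy$, $\bar z=x-iy$ and $\kappa(x,y)=(x,-y)$. Let $\Omega$ be the space of complex polynomial one-forms with $\sigma^*\omega=\zeta\omega$. A bar over a form denotes conjugation of its coefficients in the coordinates $x,y$. We write $M_k[\omega]$ for the Melnikov functions of \eqref{def}; $M_k[\omega]$ is a homogeneous polynomial of degree $k$ in $\omega$.

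\subsection{Vanishing of the first $n-1$ terms}
We count weights under rotations, as is classically done for focal values.

\begin{lemma}\label{lem:vanish}
Let $\omega\in\Omega$.
\begin{enumerate}
\item[(i)] $M_k[\omega]\equiv0$ for $k<n$.
\item[(ii)] If $F\circ\kappa=F$ and $\kappa^*\omega=\bar\omega$, then the real form $\omega_\R=\re(e^{\pi i/2n}\omega)$ satisfies $M_k[\omega_\R]\equiv0$ for $k<n$, and $M_n[\omega_\R]=2^{1-n}i\,M_n[\omega]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M_k[\eta]\equiv0$ for $k<\mu$, then $M_\mu[\eta]$ does not depend on the transversal. Since $\sigma$ preserves the oriented ovals, $M_\mu[\sigma^*\eta]=M_\mu[\eta]$. For the first nonzero Melnikov function of $\omega$ this gives $\zeta^\mu=1$, which proves (i).

In (ii), $\kappa$ reverses the ovals, so also $M_\mu[\kappa^*\eta]=-M_\mu[\eta]$. Let $\mu$ be the least index for which $\Phi(u,v)=M_\mu[u\omega+v\bar\omega]$ is not identically zero; if there is none, the claim is trivial. Then
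\[
\Phi(\zeta u,\zeta^{-1}v)=\Phi(u,v)=-\Phi(v,u).
\]
So $\Phi$ contains only monomials $u^iv^j$ with $i\ne j$ and $n\mid i-j$. Hence $\mu\ge n$, and $M_n[u\omega+v\bar\omega]=(u^n-v^n)M_n[\omega]$. Take $u=\bar v=\frac12e^{\pi i/2n}$.
\end{proof}

\subsection{A lower bound for the length}
Let $M_{w,k}$ denote the Melnikov functions along a loop $w\in\pi_1$. We use the commutator formula \cite[Proposition 3.4]{MNOP2}: the leading term of the holonomy along a commutator is the Lie bracket of the leading terms, regarded as vector fields on the transversal. Consequently $M_{w,k}\equiv0$ for $w\in L_{k+1}$. Moreover, up to a sign depending only on $n$, the map $w\mapsto M_{w,n}\partial_t$ on $L_n/L_{n+1}$ is the degree $n$ part of the Lie algebra homomorphism extending
\begin{equation}\label{eq:fields}
h\longmapsto\Big(\int_{h(t)}\omega\Big)\partial_t,\qquad h\in H_1(\Gamma,\Z).
\end{equation}

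Suppose that $M_k\equiv0$ for $k<n$. By analytic continuation the same holds along all of $\OO$. So $w\mapsto M_{w,n}(t)$ is additive on $\OO$, and it vanishes on $\OO\cap L_{n+1}$. It therefore has the form $\mathbf M_t(\log w)$, for a linear functional $\mathbf M_t$ on $V\otimes\C$, where now $V\subset A_n$.

Let $v(t)$ be the component of Hodge degree $n$ of $\log\gamma(t)\in A_n$, for the MHS of the pointed curve $\Gamma_t$. By Proposition~\ref{prop:hodge} and \eqref{eq:degree}, it lies in $(V\cap I^n)\otimes\C$.

\begin{proposition}\label{prop:length}
If $M_k\equiv0$ for $k<n$ and $\mathbf M_{t_0}(v(t_0))\ne0$, then $\mu=n$, the function $M_n$ does not vanish on $\OO\cap L_n$, and its length is exactly $n$.
\end{proposition}

\begin{proof}
By \eqref{eq:malcev}, $M_{w,n}\not\equiv0$ for some $w\in\OO\cap L_n$. Hence $M_n\not\equiv0$, and its length is at most $n$ by \cite{G}.

Suppose that \eqref{eq:length} holds with $\ell=n-1$. Its right-hand side is $R_t(\gamma(t))$, where $R_t$ is a linear functional on $A_{n-1}$. Let $C$ be a smooth connected algebraic curve, covering a Zariski open part of the line of base points, on which the $r_j$ are regular. On $C$ consider the following sum of Tate twists, and a vector in it:
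\[
\mathbb A_n(-1)\oplus\bigoplus_{k=0}^{n-1}\mathbb A_{n-1}(-k),\qquad
\hat v=\big(\log\gamma;\,1,\log\gamma,\dots,(\log\gamma)^{n-1}\big).
\]
By Lemma~\ref{lem:type}, $\hat v$ is of type $(0,0)$ in the limit at a puncture of $C$ over the origin. By Lemma~\ref{lem:generated}, it generates a subvariation $\mathbb W$. Continuing \eqref{eq:length} along loops in $C$, we see that the functional
\[
(u;u_0,\dots,u_{n-1})\longmapsto\mathbf M_t(u)-R_t\Big(\sum_ku_k/k!\Big)
\]
vanishes on all monodromy images of $\hat v$. So it vanishes on $\mathbb W_t\otimes\C$.

That space contains the component of $\hat v$ of Hodge degree $n-1$. This component is $(v(t);0,\dots,0)$: the vector $1$ has Hodge degree $0$, and for $k\ge1$ the algebra $A_{n-1}$ has no part of Hodge degree $n-1+k$, by \eqref{eq:degree}. Hence $\mathbf M_t(v(t))=0$ for all $t\ne t_0$ near $t_0$. By continuity this holds at $t_0$, a contradiction.
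\end{proof}

Let $a,b$ be logarithmic forms on $\Gamma$ with $\sigma^*a=\zeta a$ and $\sigma^*b=\zeta b$. Then $\int_\gamma a=0$, and $a$ has a unique primitive $\phi$ on $\gamma$ with $\phi\circ\sigma=\zeta\phi$.

\begin{lemma}\label{lem:periods}
Suppose that $t_0\ne0$ and $\int_\gamma\phi^{n-1}b\ne0$. Let $\omega\in\Omega$ satisfy
\begin{equation}\label{eq:jets}
\int_{h(t)}\omega=t\int_ha+t^2\int_hb+O\big((t-t_0)^n\big)\qquad\text{for all }h\in H_1(\Gamma,\Z).
\end{equation}
Then $\mathbf M_{t_0}(v(t_0))\ne0$.
\end{lemma}

\begin{proof}
Put $J=\int a\cdots a\,b$, with $n-1$ entries $a$. Then $J\in\FF^nA_n^*$. By symmetry, $\int_\gamma\phi^jb=0$ for $j<n-1$, so $J(\gamma^k)=\frac{k}{(n-1)!}\int_\gamma\phi^{n-1}b$. By \eqref{eq:additive},
\[
J(v(t_0))=J(\log\gamma)=J(\gamma)\ne0 .
\]

The value at $t_0$ of a bracket of $n$ vector fields depends only on their $(n-1)$-jets. So to compute $\mathbf M_{t_0}$ on $V\cap I^n$ from \eqref{eq:fields}, we may drop the error term in \eqref{eq:jets}. The fields $t\partial_t,t^2\partial_t$ have the same bracket as the matrices $e_{11},e_{12}$. The $(1,2)$ entry of the product of the matrices $e_{11}\int_{h_j}a+e_{12}\int_{h_j}b$, $j=1,\dots,n$, is $J(h_1\otimes\dots\otimes h_n)$. Therefore $\mathbf M_{t_0}=\pm t_0^2J$ on $V\cap I^n$.
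\end{proof}

\subsection{Explicit computations}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Normalize $F=z\bar z+O(|z|^3)$, and let $d=\deg F$. The closure of $\Gamma$ is smooth and transversal to the line at infinity. So, for the $\sigma$-invariant form $\theta=dx\wedge dy/dF$, the form $g\theta$ is logarithmic for every polynomial $g$ of degree at most $d-2$.

On $\gamma(t)$, as $t\to0$, we have $z=\sqrt t\,(e^{i\vartheta}+o(1))$ and $\theta=(\frac12+o(1))\,d\vartheta$. Take $a=2iz\theta$. Then $\phi=\sqrt t\,(e^{i\vartheta}+o(1))$. The leading form of $F$ is not a power of $z\bar z$, so $d\ge n$.

If $d>n$, take $b=\bar z^{\,n-1}\theta$. Then
\[
\int_{\gamma(t)}\phi^{n-1}b=(\pi+o(1))\,t^{n-1}.
\]
If $d=n$, then $F=P(z\bar z)+cz^n+\bar c\bar z^n$ with $c\ne0$. Take $b=z\bar z\,a$, which is logarithmic because $d\ge5$. On $\gamma(t)$ we have $z\bar z=P^{-1}(t)-cz^n-\bar c\bar z^n+o(t^{n/2})$. Since $\int_\gamma\phi^{n-1}d\phi=0$,
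\[
\int_{\gamma(t)}\phi^{n-1}b=(-2\pi i\bar c+o(1))\,t^n .
\]
In both cases the integral is nonzero for small $t_0>0$.

Choose polynomial forms $\omega_j$ giving a basis of $H^1(\Gamma,\C)$. Their period matrix is invertible at $t_0$, so $\omega'=\sum f_j(F)\omega_j$ satisfies \eqref{eq:jets} for suitable polynomials $f_j$. As $\sigma^*a=\zeta a$ and $\sigma^*b=\zeta b$, the form $\omega=\frac1n\sum_{j=0}^{n-1}\zeta^{-j}(\sigma^j)^*\omega'\in\Omega$ satisfies \eqref{eq:jets} too. Lemmas~\ref{lem:vanish}(i) and~\ref{lem:periods} and Proposition~\ref{prop:length} now give the first claim.

If $F$ is invariant under a reflection, rotate the coordinates so that it is $\kappa$. The space $\Omega$ has a basis consisting of monomial forms $z^i\bar z^jdz$ and $z^i\bar z^jd\bar z$, and their real combinations satisfy $\kappa^*\omega=\bar\omega$. We have shown that $\mathbf M_{t_0}(v(t_0))$ is a nonzero polynomial in the coefficients of $\omega\in\Omega$. So it is nonzero for some real combination. By Lemma~\ref{lem:vanish}(ii), Proposition~\ref{prop:length} applies to the corresponding real form $\omega_\R$.
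\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
The function $\log F$ has negative definite Hessian inside the polygon. So the origin is a nondegenerate maximum, and $\gamma(t)$ is a convex oval for $0<t<1$. The zero fiber is reduced and connected, so $F$ is not a composite polynomial and its generic fiber is connected. Put $\nu=e^{\pi i/n}$ and
\[
\phi=\sum_{k\text{ even}}\nu^k\log l_k,\qquad\chi=\sum_{k\text{ odd}}\nu^k\log l_k,\qquad a=d\phi,\quad b=d\chi .
\]
The nonzero class of $dl_0/l_0$ vanishes on $\gamma$, so $\pi_1$ is not cyclic. The depth is infinite by Corollary~\ref{cor:depth}(a), since $2n$ is composite.

We have $l_k\circ\sigma=l_{k-2}$ and $l_k\circ\kappa=l_{-k}$. So the form $\omega_0=Fa+F^2b$, modeled on the deformations in \cite{MNOP2}, lies in $\Omega$ and satisfies $\kappa^*\omega_0=\bar\omega_0$. The form in the theorem is $(\omega_0)_\R$. The forms $a,b$ are closed, so their periods are constant and $\omega_0$ satisfies \eqref{eq:jets}. By Lemmas~\ref{lem:vanish} and~\ref{lem:periods} and Proposition~\ref{prop:length}, it remains to show that the analytic function $\int_{\gamma(t)}\phi^{n-1}d\chi$ is not identically zero on $(0,1)$.

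Let $t\to0$, and cut $\gamma(t)$ along the rays through the midpoints of the sides. Consider the arc near the vertex $l_k=l_{k+1}=0$. On it the other $\log l_j$ are uniformly bounded, with uniformly bounded variation, and so is $\log l_k+\log l_{k+1}-\log t$. Hence the curves $(\phi,\chi)/\log t$ have bounded length and converge to the closed polygonal line in $\C^2$ with vertices
\[
(1,0),\ (0,\nu),\ (\nu^2,0),\ \dots,\ (0,\nu^{2n-1}).
\]
For odd $k$, the two edges at $(0,\nu^k)$ contribute $\nu/n$ and $-\nu^{-1}/n$ to the integral of $X^{n-1}dY$. There are $n$ such vertices, so
\[
\int_{\gamma(t)}\phi^{n-1}d\chi=\Big(2i\sin\frac\pi n+o(1)\Big)\log^nt.\qedhere
\]
\end{proof}

\section{Example with orbit depth three}

To prove Theorem~\ref{thm:three}, we identify $\pi_1/\OO$ with a braid group of the torus.

\subsection{Collinear points on a cubic}
For $(m,A,B)\in\C^3$, let $\Gamma_{m,A,B}$ be the curve of all $(u_1,u_2,u_3,c)\in\C^4$ such that
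\begin{equation}\label{eq:cubic}
P(u):=u^3+Au+B-(mu+c)^2=(u-u_1)(u-u_2)(u-u_3).
\end{equation}
In terms of the elementary symmetric functions of the $u_j$, this means $e_1=m^2$, $e_2=A-2mc$ and $e_3=c^2-B$. For $m\ne0$ it is the level curve $F_{m,A}=B$ of the polynomial
\[
F_{m,A}=\frac{(A-e_2)^2}{4m^2}-e_3\qquad\text{on the plane }e_1=m^2 .
\]
With $\zeta=e^{2\pi i/3}$, substitute $u_j=m^2\big(\frac13-\frac89(\zeta^jz+\zeta^{-j}\bar z)\big)$. Then $F_{m,A}-B_0$ becomes a nonzero constant multiple of \eqref{eq:quartic}, where
\[
\alpha=\frac9{32}\Big(1+\frac{3A}{m^4}\Big),\qquad B_0=B_0(m,A)=\frac{(A-m^4/3)^2}{4m^2}-\frac{m^6}{27}.
\]
The origin corresponds to $u_1=u_2=u_3$. The cubic part of \eqref{eq:quartic} is not divisible by $x^2+y^2$, so this polynomial is not composite and its generic fiber is connected. It suffices to treat $(m,A)$ in a nonempty Zariski open set; for complex parameters, $\gamma$ is the cycle vanishing at the origin.

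Now fix $(A,B)$ such that the cubic $E\colon v^2=u^3+Au+B$ is smooth, and let $m$ vary. The points $q_j=(u_j,mu_j+c)$ are cut out on $E$ by a nonvertical line. So the union of the curves $\Gamma_{m,A,B}$, $m\in\C$, is
\[
Y=\{(q_1,q_2,q_3)\in(E\setminus\{0\})^3\mid q_1+q_2+q_3=0\}.
\]
This is the space of ordered triples of distinct points of $E$ modulo translation, the $q_j$ being their differences. Its Euler characteristic is $2$.

\begin{lemma}\label{lem:lefschetz}
Up to homotopy, $Y$ is obtained from a generic fiber of $m\colon Y\to\C$ by attaching eight $2$-cells along cycles vanishing at points with $u_1=u_2=u_3$. In particular, $\pi_1$ has rank $7$.
\end{lemma}

\begin{proof}
Let $\varpi_j=du_j/2v_j$ be the invariant form on the $j$-th factor. On $Y$ the only relation between these forms is $\sum\varpi_j=0$. Differentiating $v_j=mu_j+c$ gives $P'(u_j)\varpi_j=u_j\,dm+dc$, whence $dm=\sum u_j\varpi_j$. So the critical points of $m$ are those with $u_1=u_2=u_3$. There $q_1=q_2=q_3$ is one of the eight points of order $3$. At such a point $v\ne0$, and the Hessian $2v\sum\varpi_j^2$ is nondegenerate.

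The map $(m,c)\colon Y\to\C^2$ is finite, and is unramified outside the zeros of the discriminant of $P$. This discriminant is $-27c^4$ plus terms of lower degree in $c$. Hence, over any disc in the $m$-line and for large $R$, the part $|c|\ge R$ of $Y$ is a trivial fibration, and $m$ is proper on the part $|c|\le R$. The lemma follows from Lefschetz theory.
\end{proof}

\begin{lemma}\label{lem:kernel}
For generic $(m,A,B)$, the group $\OO$ is the kernel $\mathcal N$ of $\pi_1\to\pi_1(Y)$.
\end{lemma}

\begin{proof}
Choose a dense Zariski open set $Z\subset\C^3$ on which $m\alpha\ne0$, $E$ is smooth, and the curves $\Gamma_{m,A,B}$ form a fibration. Shrinking $Z$, we may assume that it fibers over a Zariski open set $Z_0$ of the $(m,A)$-plane, with fibers punctured lines whose punctures do not collide. Then the subgroups $\OO$ are preserved by transport along paths in $Z$. So are the subgroups $\mathcal N$, because the surfaces $Y$ form a fibration.

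For generic $(m,A)$, the cubic $E$ is still smooth at $B=B_0(m,A)$, where $\gamma$ shrinks to a point. Hence $\gamma\in\mathcal N$, and $\OO\subset\mathcal N$.

Conversely, take a generic $(A,B)$. The critical values $m_i$ of $m\colon Y\to\C$ solve $B_0(m_i,A)=B$, and all the points $(m_i,A)$ lie in $Z_0$. Near each critical point, the Morse lemma with parameters writes our family of curves as $\xi\eta=B-B_0(m,A)$. So for $m$ near $m_i$, the vanishing cycle of Lemma~\ref{lem:lefschetz} is, up to orientation, the cycle $\gamma$ of $F_{m,A}$. Transporting along the $m$-line inside $Z$, we find all eight vanishing cycles in $\OO$. They generate $\mathcal N$ as a normal subgroup.
\end{proof}

\subsection{The depth is three}
We use a theorem of Bezrukavnikov \cite{B}, see also \cite{CEE}. For three points on a torus modulo translation, it says that the complex Malcev Lie algebra of $\pi_1(Y)$ is the degree completion of the Lie algebra with generators $x_1,y_1,x_2,y_2$ and relators
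\begin{equation}\label{eq:relators}
\begin{gathered}
{}[x_1,x_2],\qquad[y_1,y_2],\qquad[x_1,y_2]-[x_2,y_1],\\
[x_1+x_2,[x_1,y_2]],\qquad[y_1+y_2,[x_1,y_2]].
\end{gathered}
\end{equation}
This is the algebra $\bar{\mathfrak t}_{1,3}$ of \cite{CEE}, with $x_3$, $y_3$ and the $t_{ij}$ eliminated.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The complex Malcev Lie algebra $\mathfrak p$ of $\pi_1$ is a completed free Lie algebra on seven generators. By Lemmas~\ref{lem:lefschetz} and~\ref{lem:kernel}, it maps onto that of $\pi_1(Y)$, and the kernel is the closed ideal $\mathfrak o$ generated by $\log\OO$. Choose free generators of $\mathfrak p$ consisting of lifts of $x_1,y_1,x_2,y_2$ and three elements of $\mathfrak o$. Then $\mathfrak o$ is generated by these three elements and the relators \eqref{eq:relators}, of degrees $1,1,1,2,2,2,3,3$.

These eight elements are linearly independent modulo $[\mathfrak o,\mathfrak p]$. In degrees $1$ and $2$ this is clear. For degree $3$, map $\mathfrak p$ to the completed free Lie algebra on $x,y$, sending $x_i$ to $x$, $y_i$ to $y$ and the three other generators to zero. This kills the generators of $\mathfrak o$ of degree at most $2$, and sends the cubic ones to the independent elements $2[x,[x,y]]$ and $2[y,[x,y]]$.

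The logarithm induces a homomorphism $\OO/K\to\mathfrak o/[\mathfrak o,\mathfrak p]\cong\C^8$ whose image spans the target. The abelian group $\OO/K$ is generated by the eight vanishing cycles. So it is $\Z^8$, and the homomorphism is injective.

Every element of $\mathfrak o$ with no terms of degree less than $4$ lies in $[\mathfrak o,\mathfrak p]$. Hence $\OO\cap L_4\subset K$. On the other hand, by \eqref{eq:malcev} with $N=m=3$, the cubic relators agree, up to terms of degree at least $4$, with linear combinations of logarithms of elements of $\OO\cap L_3$. Hence $\OO\cap L_3\not\subset K$, and the depth is $3$.
\end{proof}

\end{document}
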